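\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}
\def\dg{\dot{\mathfrak{g}}}
\def\ddg{\ddot{\mathfrak{g}}}
\def\fL{\mathfrak{L}}
\def\hL{\hat{\mathfrak{L}}}
\def\fl{\mathfrak{l}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\Inv{\operatorname{Inv}}
\def\Supp{\operatorname{Supp}}
\def\Vir{\mathrm{Vir}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\re{\operatorname{Re}}
\def\se{\mathsf{e}}
\def\sff{\mathsf{f}}
\def\sh{\mathsf{h}}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\title{Short proofs for $(d,\sigma)$-twisted Affine-Virasoro superalgebras}
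\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\"u, You and Zhao computed the universal central extension $\hL$ of the
$(d,\sigma)$-twisted Affine-Virasoro superalgebra $\fL$ and classified the simple
quasi-finite $\hL$-modules. We give short proofs of both theorems in full
generality. For the first, a difference operator shows that every $2$-cocycle of
degree zero is polynomial, and it remains to compare coefficients. For the
second, the operator $\sum_{i\in\bZ}\fl_i$ shows at once that the center
annihilates a simple cuspidal module and that the module embeds in a loop
module. Neither $A\fL$-modules, nor the weighting functor, nor $A$-covers are
needed. The only classification result used is that of simple cuspidal Virasoro
modules.
\end{abstract}

\section{Introduction}

The ground field is $\bC$, and $\bN$ is the set of positive integers. Modules over
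Lie superalgebras are $\bZ_2$-graded. The symbol $|x|$ stands for the parity of a
homogeneous element $x$.

Put $A=\bC[t,t^{-1}]$. The vector fields $\fl_i=t^{i+1}\frac{d}{dt}$, $i\in\bZ$, span the
Witt algebra $W$ and satisfy $[\fl_i,\fl_j]=(j-i)\fl_{i+j}$. The Virasoro algebra
$\Vir=W\oplus\bC z$ is its central extension by the cocycle
$\delta_{i+j,0}\frac{i^3-i}{12}$. Simple $\Vir$-modules with finite dimensional weight
spaces were classified by Mathieu \cite{Ma}, and those with bounded multiplicities
also by Martin and Piard \cite{MP}. Similar classifications are known for vector
fields on a torus \cite{BF}, map superalgebras \cite{CLW}, superconformal algebras
\cite{MMZ} and the loop mirror Heisenberg-Virasoro algebra \cite{CDS}. Central
extensions of extensions of $W$ by tensor densities were studied in \cite{OR}.
L\"u, You and Zhao \cite{LYZ} solved both problems for the following family.

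Fix a finite dimensional Lie superalgebra $\dg$, an even derivation $d$ of $\dg$, and an
automorphism $\sigma$ of order $n$ with $\sigma d=d\sigma$. Write $\dg_{[r]}$ for the
eigenspace of $\sigma$ with eigenvalue $\exp(2\pi\sqrt{-1}\,r/n)$. Let $\fg$ be spanned by
the elements $x(a)=x\otimes t^a$ with $a\in\frac1n\bZ$ and $x\in\dg_{[na]}$. The
\emph{$(d,\sigma)$-twisted Affine-Virasoro superalgebra} is
$\fL=\fL(\dg,d,\sigma)=W\ltimes\fg$, where
\[
[\fl_i,x(a)]=\big((a+id)x\big)(a+i),\qquad [x(a),y(b)]=[x,y](a+b).
\]
As in \cite{LYZ}, our standing hypothesis is that
\begin{equation}\label{hyp}
d-1\ \text{ is invertible on }\dg .
\end{equation}

It is convenient to treat $W$ and $\fg$ together. Put $E=\bC\fl\oplus\dg$ and
$\fl(i)=\fl_i$. Define $D$ on $E$ by $D\fl=-\fl$ and $D|_{\dg}=d$. Then
$[\fl_i,X(a)]=((a+iD)X)(a+i)$ for every $X(a)$ in the degree $a$ component $\fL_a$.
The rule $tX(a)=X(a+1)$ makes $\fL$ an $A$-module, on which $D$ acts $A$-linearly.
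Taking first $p=t^i$, we find
\begin{equation}\label{key}
[tp\,\fl_0,X]-[p\,\fl_0,tX]=tp\,(D-1)X,\qquad p\in A,\ X\in\fL .
\end{equation}
By \eqref{hyp}, $D-1$ is bijective on $\fL$. Thus \eqref{key} recovers multiplication by
functions from the bracket. In particular $\fL$ is perfect, and it has a universal
central extension $\hL=\fL\oplus Z$.

A module $M$ over $\fL$ or $\hL$ is \emph{quasi-finite} if it is the direct sum of finite
dimensional eigenspaces $M_\mu$ of $\fl_0$. It is \emph{cuspidal} if moreover the numbers
$\dim M_\mu$ are bounded. If $M$ is simple, then
$\Supp(M)=\{\mu: M_\mu\neq0\}$ lies in one coset $\lambda+\frac1n\bZ$. A \emph{highest}
(\emph{lowest}) \emph{weight module} is generated by a weight vector that is killed by
all $\fL_a$ with $a>0$ ($a<0$).

Let $\ddg=\bC\partial\ltimes\dg$ with $[\partial,x]=dx$ and $\sigma\partial=\partial$. For a
$\ddg$-module $V$ and $\lambda\in\bC$, the \emph{loop module} is
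$\Gamma(V,\lambda)=V\otimes\bC[t^{\pm1/n}]$, with $Z$ acting by zero and
\begin{equation}\label{loop}
\fl_i(v\otimes t^b)=(\lambda+b+i\partial)v\otimes t^{b+i},\qquad
x(a)(v\otimes t^b)=xv\otimes t^{a+b}.
\end{equation}

We prove the two main theorems of \cite{LYZ}. The cohomological notation is
explained in Section 2.

\begin{theo}\label{thm1}
Assume \eqref{hyp}, and put $R=(d+1)\dg+[(d+\frac12)\dg,\dg]+[\dg,[\dg,\dg]]$. Then
\[
H^2(\fL,\bC^{1|1})_{\bar0}\cong
H^2(\dg,\bC^{1|1})_{\bar0}^{d,\sigma}\oplus\Inv(\ddg)^\sigma\oplus(\dg/R)^\sigma .
\]
\end{theo}

\begin{theo}\label{thm2}
Assume \eqref{hyp}, and let $M$ be a simple quasi-finite $\hL$-module. If $M$ is not
cuspidal, it is a highest or a lowest weight module. If $M$ is cuspidal, it is
isomorphic to a submodule of $\Gamma(V,\lambda)$, where $\lambda\in\bC$ and $V$ is a finite
dimensional simple $\ddg$-module.
\end{theo}

Theorem \ref{thm2} is stated in \cite{LYZ} with a subquotient in place of a submodule.

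The proofs in \cite{LYZ} are the only ones we know in this generality. There
Theorem \ref{thm1} is obtained by solving recursions on each generalized eigenspace
of $d$. Here we first show that cocycles are polynomial, and no eigenspaces of $d$
occur. For Theorem \ref{thm2}, \cite{LYZ} classifies the simple cuspidal
$A\fL$-modules by the weighting functor, passes to $\fL$-modules through $A$-covers,
and treats the center by a separate computation. We replace these three steps by
Propositions \ref{embed} and \ref{main}. Apart from textbook facts, we quote only the
classification of simple cuspidal $\Vir$-modules (Theorem \ref{vir}). It is
essentially the cuspidal part of Theorem \ref{thm2} for $\dg=0$, and \cite{LYZ} relies on
it too.

Several ingredients come from earlier work. The use of differences is the discrete
form of locality of formal distributions \cite{K}, which is applied to cuspidal
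modules in \cite{MMZ}. Loop modules are a form of coinduced modules, see
\cite{BF,MMZ}. The ideals $\fa_k$ and the statement of Lemma \ref{nil} are taken from
\cite{CLW,LYZ}, and \eqref{key} is implicit in \cite[Section 4]{LYZ}. Lemma \ref{diff} is
due to Billig and Futorny \cite{BF}. Their proof rests on a quartic identity, whose
verification was shortened with shift operators in \cite{CDS}. We keep the mechanism
of that identity but do not need to compute it. The operator $T$ in Proposition
\ref{main} carries the same information as the generators of their $A$-cover; the
point here is that it commutes with $(t-1)^4\fL$. Finally, the dimension count in
Proposition \ref{noncusp} is the standard one, used also in \cite{LYZ}, and the local
nilpotence step has a Virasoro counterpart in \cite{MZ}.

Section 2 contains the proof of Theorem \ref{thm1}. Section 3 gives a criterion for
embedding a module in a loop module. In Section 4 we verify this criterion and
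prove Theorem \ref{thm2}. Section 5 illustrates both theorems.

\section{Central extensions of $\fL$}

The aim of this section is Theorem \ref{thm1}. We begin with the notation.

For a Lie superalgebra $L$, let $Z^2(L)$ be the space of bilinear forms $\alpha$, of
arbitrary parity, such that $\alpha(x,y)=-(-1)^{|x||y|}\alpha(y,x)$ and
\begin{equation}\label{coc}
\alpha(x,[y,z])=\alpha([x,y],z)+(-1)^{|x||y|}\alpha(y,[x,z]).
\end{equation}
Let $B^2(L)$ consist of the forms $\delta g(x,y)=g([x,y])$ with $g\in L^*$. Then
$H^2(L,\bC^{1|1})_{\bar0}=Z^2(L)/B^2(L)$. Let $\Inv(L)$ be the space of bilinear forms
with $B(x,y)=(-1)^{|x||y|}B(y,x)$ and $B([x,y],z)=B(x,[y,z])$. The maps $d$ and $\sigma$
act on forms by $(dB)(x,y)=B(dx,y)+B(x,dy)$ and $(\sigma B)(x,y)=B(\sigma x,\sigma y)$.
A superscript $d$ or $\sigma$ denotes the subspace of fixed vectors.

A form $\alpha$ on $\fL$ has \emph{degree zero} if $\alpha(\fL_a,\fL_b)=0$ whenever $a+b\ne0$.

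\begin{lemm}\label{poly}
Let $\alpha\in Z^2(\fL)$ have degree zero and let $X(a_0),Y(-a_0)\in\fL$. Then
$\alpha(X(a),Y(-a))$ is a polynomial in $a\in a_0+\bZ$ of degree at most $3$. The degree
is at most $2$ if $X,Y\in\dg$.
\end{lemm}

\begin{proof}
For $a\in a_0+\bZ$ and $b\in-a_0+\bZ$ put $i=-a-b$. By \eqref{coc},
\begin{equation}\label{three}
\alpha\big(\fl_i,[X(a),Y(b)]\big)=
\alpha\big(((a+iD)X)(-b),Y(b)\big)+\alpha\big(X(a),((b+iD)Y)(-a)\big).
\end{equation}
Let $\Delta_a,\Delta_b$ be the forward difference operators on functions of $(a,b)$.
The left side has degree at most $1$ on each line $a+b=\mathrm{const}$, so
$(\Delta_a-\Delta_b)^2$ kills it. The last term has degree at most $1$ in $b$, so
$\Delta_b^2$ kills it. The operator $\Delta_a$ sends the middle term to
\[
G(b)=\alpha\big(((1-D)X)(-b),Y(b)\big),
\]
which does not depend on $a$. Applying $\Delta_a\Delta_b^2(\Delta_a-\Delta_b)^2$ to
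\eqref{three} therefore gives $\Delta_b^4G=0$. If $X,Y\in\dg$, one factor
$\Delta_a-\Delta_b$ already kills the left side, and $\Delta_b^3G=0$. Since $1-D$ is
invertible, the lemma follows.
\end{proof}

Let $H$ be the space of degree zero cocycles $\alpha$ such that, for each $X(0)\in\fL_0$,
the polynomial $\alpha(\fl_i,X(-i))$ has no linear term in $i$.

\begin{lemm}\label{norm}
$Z^2(\fL)=H\oplus B^2(\fL)$.
\end{lemm}

\begin{proof}
We have $\delta g(\fl_0,X)=a\,g(X)$ for $X\in\fL_a$. Hence, after subtracting a
coboundary, a given cocycle satisfies $\alpha(\fl_0,\fL_a)=0$ for all $a\ne0$. It then has
degree zero, because $(a+b)\alpha(X,Y)=\alpha(\fl_0,[X,Y])$ for $X\in\fL_a$, $Y\in\fL_b$.
The same formula for $\delta g$ shows that the coboundaries of degree zero are those
with $g(\fL_a)=0$ for $a\ne0$. Now $\delta g(\fl_i,X(-i))=i\,g((D-1)X(0))$, so exactly one
such $g$ removes the linear terms.
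\end{proof}

By Lemma \ref{poly} and skew-symmetry, each $\alpha\in H$ has the shape
\begin{equation}\label{shape}
\begin{gathered}
\alpha(\fl_i,\fl_{-i})=c\,i^3,\qquad
\alpha(\fl_i,x(-i))=f_0(x)+f_2(x)\,i^2+f_3(x)\,i^3,\\
\alpha(x(a),y(-a))=B_0(x,y)+B_1(x,y)\,a+B_2(x,y)\,a^2 .
\end{gathered}
\end{equation}
Here $f_p$ is defined on $\dg_{[0]}$, and $B_k$ on the pairs $\dg_{[r]}\times\dg_{[-r]}$.
Extending by zero, we regard them as $\sigma$-invariant forms on $\dg$. We also put
$f_1=0$.

\begin{prop}\label{H}
The data in \eqref{shape} define an element of $H$ if and only if $f_0=0$ and the
following conditions hold.
\begin{enumerate}
\item[\rm(a)] $B_0\in Z^2(\dg)^{d,\sigma}$.
\item[\rm(b)] $B_1\in\Inv(\ddg)^\sigma$, where $B_1$ is extended to $\ddg$ by
$B_1(\partial,\partial)=c$ and $B_1(\partial,x)=B_1(x,\partial)=f_2(x)$.
\item[\rm(c)] $f_3(R)=0$ and $B_2=-2\,\delta f_3$.
\end{enumerate}
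\end{prop}

\begin{proof}
Skew-symmetry of $\alpha$ means that
\begin{equation}\label{sym}
B_k(x,y)=(-1)^{k+1}(-1)^{|x||y|}B_k(y,x).
\end{equation}
It remains to impose \eqref{coc} on triples of total degree zero, and one ordering
of each triple suffices. On $W$ it holds for every $c$. For the triples
$(\fl_i,\fl_j,x(-i-j))$, $(\fl_{-a-b},x(a),y(b))$ and $(x(a),y(b),z(-a-b))$ it is a
polynomial identity in two variables. Its homogeneous components are, respectively,
\begin{gather}
(i^pj-ij^p)f_p(dx)=\big((i+j)(i^p-j^p)-(i-j)(i+j)^p\big)f_p(x),\label{I}\\
(-a-b)^{k+1}f_{k+1}([x,y])=(-b)^kB_k\big(ax-(a+b)dx,\,y\big)
 +a^kB_k\big(x,\,by-(a+b)dy\big),\label{II}\\
a^kB_k(x,[y,z])=(a+b)^kB_k([x,y],z)+(-1)^{|x||y|}b^kB_k(y,[x,z]),\label{III}
\end{gather}
for $p=0,2,3$ and $k=0,1,2$, together with $f_0([x,y])=0$. Equation \eqref{I} says
\[
f_0\circ(d-1)=0,\qquad f_2\circ d=0,\qquad f_3\circ(d+1)=0 .
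\]
The first of these means $f_0=0$.

For $k=0$, equation \eqref{II} says $dB_0=B_0$, while \eqref{sym} and \eqref{III} say
$B_0\in Z^2(\dg)$. This is (a).

For $k=1$, equations \eqref{sym} and \eqref{III} say $B_1\in\Inv(\dg)$. Dividing
\eqref{II} by $a+b$ gives $(a+b)f_2([x,y])=bB_1(dx,y)-aB_1(x,dy)$, that is,
\[
B_1(dx,y)=f_2([x,y])=-B_1(x,dy).
\]
These relations and $f_2\circ d=0$ are exactly the invariance conditions on $\ddg$ that
involve $\partial$. This is (b).

For $k=2$, dividing \eqref{II} by $-(a+b)$ gives
\[
(a+b)^2f_3([x,y])=b^2B_2(dx,y)-ab\,B_2(x,y)+a^2B_2(x,dy).
\]
Equivalently, $B_2=-2\,\delta f_3$ and $f_3([(d+\frac12)\dg,\dg])=0$. Then \eqref{sym} is
automatic. The coefficient of $ab$ in \eqref{III} forces $f_3([\dg,[\dg,\dg]])=0$, and
conversely this makes every term of \eqref{III} vanish. Together with
$f_3\circ(d+1)=0$, this is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
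By Lemma \ref{norm} and Proposition \ref{H},
\[
H^2(\fL,\bC^{1|1})_{\bar0}\cong H\cong
Z^2(\dg)^{d,\sigma}\oplus\Inv(\ddg)^\sigma\oplus\big((\dg/R)^*\big)^\sigma .
\]
The last summand is dual, hence isomorphic, to $(\dg/R)^\sigma$. Since $\sigma$ has finite
order, $H^2(\dg,\bC^{1|1})^\sigma_{\bar0}=Z^2(\dg)^\sigma/B^2(\dg)^\sigma$. The formula
$(d-1)\delta g=\delta(g\circ(d-1))$ shows that $d-1$ is bijective on $B^2(\dg)$, and so on
$B^2(\dg)^\sigma$. Hence each $d$-fixed class in this quotient has a unique $d$-fixed
representative. Thus $Z^2(\dg)^{d,\sigma}\cong H^2(\dg,\bC^{1|1})^{d,\sigma}_{\bar0}$.
\end{proof}

Choose a basis $\alpha_1,\dots,\alpha_s$ of $H$ consisting of even and odd forms. Since
$\fL$ is perfect, $\hL=\fL\oplus Z$, where $Z$ has a basis $z_1,\dots,z_s$ with
$|z_r|=|\alpha_r|$ and the bracket of $X,Y\in\fL$ is
\begin{equation}\label{hL}
[X,Y]+\sum_r\alpha_r(X,Y)z_r .
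\end{equation}
We use this presentation from now on.

\section{$\fa$-modules and loop modules}

This section reduces the cuspidal part of Theorem \ref{thm2} to the nonvanishing of
one quotient space.

Put $\fa=(t-1)W\oplus\fg$ and $\fa_k=(t-1)^k\fa$ for $k\ge0$. The bracket of $\fg$ is
$A$-bilinear, and
\[
[p\,\fl_0,qX]=pq[\fl_0,X]+tpq'X+tp'q\,DX,\qquad p,q\in A,\ X\in\fL .
\]
It follows that $[\fa_j,\fa_k]\subseteq\fa_{j+k}$. The assignments
\begin{equation}\label{ev}
x(a)\mapsto x,\qquad \fl_i-\fl_0\mapsto i\partial
\end{equation}
define a surjective homomorphism $\fa\to\ddg$ with kernel $\fa_1$.

\begin{lemm}\label{nil}
Let $V$ be a finite dimensional simple $\fa$-module with $\fa_kV=0$ for some $k\in\bN$.
Then $\fa_1V=0$.
\end{lemm}

\begin{proof}
We assume $\fa_{j+1}V=0$ with $j\ge1$ and show that $\fa_jV=0$. On $V$, the elements of
$\fa_j$ supercommute with those of $\fa_1$. Taking $p=t-1$ in \eqref{key} gives
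\[
t(t-1)(D-1)X=[(t-1)^2\fl_0,X]-[(t-1)\fl_0,(t-1)X].
\]
As $X$ runs over $\fa_{j-1}$, the left side runs over $\fa_j$. So every even $P\in\fa_j$ is
a sum of commutators $[Q,Q']$ of even elements $Q\in\fa_1$, $Q'\in\fa$. Since
$\tr_V(P^r[Q,Q'])=\tr_V([P^r,Q]Q')=0$, we get $\tr_VP^{r+1}=0$ for all $r\ge0$. Hence $P$ is
nilpotent on $V$. An odd $P\in\fa_j$ satisfies $P^2=\frac12[P,P]=0$ on $V$.

Thus the image of $\fa_j$ is spanned by finitely many supercommuting nilpotent
operators. Therefore the submodule $\fa_jV$ is proper, and so it is zero.
\end{proof}

\begin{prop}\label{embed}
Let $M$ be a simple quasi-finite $\fL$-module with $\Supp(M)\subseteq\lambda+\frac1n\bZ$.
If $\fa_kM\ne M$ for some $k\in\bN$, then $M$ embeds in $\Gamma(V,\lambda)$ for some finite
dimensional simple $\ddg$-module $V$.
\end{prop}

\begin{proof}
Let $v\in M_\mu$ with $\mu\ne0$. Applying $(t-1)^{k+1}\fl_0\in\fa_k$ shows that $v$ is
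congruent modulo $\fa_kM$ to a sum of vectors of weights $\mu+1,\dots,\mu+k+1$. Applying
$(t-1)^{k+1}\fl_{-k-1}$ gives the same with the weights $\mu-1,\dots,\mu-k-1$. So
$M/\fa_kM$ is spanned by the images of the $M_\mu$ with $|\re\mu|\le k+1$. It is therefore
a nonzero finite dimensional $\fa$-module.

Let $V$ be a simple quotient of it and $\pi:M\to V$ the projection. By Lemma \ref{nil},
$V$ is a simple $\ddg$-module. For $v\in M_{\lambda+b}$, \eqref{ev} gives
\[
\pi(x(a)v)=x\,\pi(v),\qquad
\pi(\fl_iv)=\pi(\fl_0v)+\pi((\fl_i-\fl_0)v)=(\lambda+b+i\partial)\pi(v).
\]
By \eqref{loop}, $v\mapsto\pi(v)\otimes t^b$ is a homomorphism $M\to\Gamma(V,\lambda)$. It is
nonzero, hence injective.
\end{proof}

\section{Simple quasi-finite modules}

We now prove Theorem \ref{thm2}, treating cuspidal modules first.

Let $F(\lambda,\beta)$ be the $W$-module with basis $v_b$, $b\in\lambda+\bZ$, and action
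$\fl_iv_b=(b+i\beta)v_{b+i}$. It is simple unless $\lambda\in\bZ$ and $\beta\in\{0,1\}$. In
those cases it has two composition factors, the trivial module and one with support
$\bZ\setminus\{0\}$. The following is the result we quote.

\begin{theo}[\cite{Ma,MP}]\label{vir}
On a simple cuspidal $\Vir$-module, $z$ acts by zero, and the module is a subquotient
of some $F(\lambda,\beta)$.
\end{theo}

\begin{lemm}[\cite{BF}]\label{diff}
Let $M$ be a cuspidal $W$-module whose support lies in finitely many cosets of $\bZ$.
There is $m\in\bN$ such that
\begin{equation}\label{omega}
\sum_{r=0}^m(-1)^r\binom mr\fl_{i-r}\fl_{j+r}\ \text{ annihilates } M
\quad\text{for all } i,j\in\bZ .
\end{equation}
\end{lemm}

\begin{proof}
Choose a finite set $\Lambda$ containing $0$ and a nonzero point of each of these
cosets. Every nonzero subquotient of $M$ has a simple subquotient, so by Theorem
\ref{vir} it has a weight in $\Lambda$. Hence $M$ has length at most
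$\sum_{\mu\in\Lambda}\dim M_\mu$. In $F(\lambda,\beta)$ the vector $\fl_{i-r}\fl_{j+r}v_b$ is
quadratic in $r$, so $m=3$ works for simple modules. If \eqref{omega} holds for $m$, it
holds for all larger $m$. By induction on the length, it suffices to show that if
$m\ge2$ works for a submodule $M'$ and for $M/M'$, then $4m$ works for $M$.

Given a Laurent polynomial $G$ in commuting variables and an ordering of the
variables, define $\langle G\rangle\in U(W)$ by writing each monomial in that order and
replacing each power with exponent $i$ by $\fl_i$. For example,
$\langle u^iw^j\rangle_{uw}=\fl_i\fl_j$ and $\langle u^iw^j\rangle_{wu}=\fl_j\fl_i$. The elements in
\eqref{omega} span the space of all $\langle(u-w)^mG\rangle_{uw}$. For adjacent variables
$u,u'$, the relation $[\fl_i,\fl_{j+1}]-[\fl_{i+1},\fl_j]=2\fl_{i+j+1}$ gives
\begin{equation}\label{swap}
\langle(u'-u)G\rangle_{\cdots uu'\cdots}-\langle(u'-u)G\rangle_{\cdots u'u\cdots}
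=2\big\langle uG|_{u'=u}\big\rangle_{\cdots u\cdots}.
\end{equation}
In particular, two adjacent variables can be interchanged if the square of their
difference divides the polynomial.

Put $P=\big((u-w)(u-w')(u'-w)(u'-w')\big)^m$. For every $G$, the element
\[
\langle PG\rangle_{uu'ww'}=\langle PG\rangle_{uwu'w'}
\]
is a combination of products of two elements from \eqref{omega}. The right factor maps
$M$ into $M'$ and the left factor kills $M'$, so this element kills $M$. Since $P$ is
symmetric in $u,u'$ and in $w,w'$, the same is true after interchanging either pair in
the subscript $uu'ww'$. Take $G=(u'-u)(w'-w)u^iw^j$ and apply \eqref{swap} to both pairs.
It follows that $4\langle(u-w)^{4m}u^{i+1}w^{j+1}\rangle_{uw}$ kills $M$.
\end{proof}

For the rest of this section $M$ is a simple quasi-finite $\hL$-module, with
$\Supp(M)\subseteq\lambda+\frac1n\bZ$. The even part of $Z$ preserves the finite
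dimensional weight spaces, so it acts by scalars. An odd element of $Z$ has square
zero and its image is a submodule, so it acts by zero. By \eqref{hL}, there is thus an
even $\alpha\in H$ such that $M$ is a module over $\fL\oplus\bC1$ with the bracket
\[
[X,Y]'=[X,Y]+\alpha(X,Y)1,
\]
where $1$ acts as the identity. Moreover $ZM=0$ if and only if $\alpha=0$. We write
$\alpha$ as in \eqref{shape}, with $f_0=0$.

\begin{prop}\label{main}
If $M$ is cuspidal, then $\alpha=0$ and $\fa_kM\ne M$ for some $k\in\bN$.
\end{prop}

\begin{proof}
The operators $\fl_i-\frac c2\delta_{i,0}$ make $M$ a cuspidal $\Vir$-module with $z=12c$.
Theorem \ref{vir}, applied to a simple subquotient, gives $c=0$. So $M$ is a $W$-module.
Let $m$ be as in Lemma \ref{diff}.

The algebra $\fL\oplus\bC1$ also acts on $\overline M=\prod_\mu M_\mu$. Define
\[
T:M\to\overline M,\qquad Tv=\sum_{i\in\bZ}\fl_iv .
\]
If $WM=0$, let $T$ be the inclusion instead. In both cases $T$ is even and nonzero, and
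\begin{equation}\label{T}
TY=0\ \text{ for } Y\in(t-1)^mW,\qquad TX=XT\ \text{ for } X\in(t-1)^4\fL .
\end{equation}
This is clear for the inclusion. For the sum, the homogeneous components of
$T\circ((t-1)^m\fl_j)$ are, up to sign, the operators \eqref{omega}. Further,
\[
TX(a)-X(a)T=\sum_{b\in a+\bZ}\big((a+(b-a)D)X\big)(b)+\alpha(\fl_{-a},X(a))1,
\]
where the last term is absent for $a\notin\bZ$. As $a$ runs over a coset of $\bZ$, each
homogeneous component of the right side is a polynomial in $a$ of degree at most $3$.
Its fourth difference vanishes, which proves \eqref{T}.

Let $\fn=\{P\in\fL\oplus\bC1: TP=0\}$. By \eqref{T} and $T\neq0$,
\begin{equation}\label{n}
(t-1)^mW\subseteq\fn,\qquad [\fn,(t-1)^4\fL]'\subseteq\fn,\qquad \fn\cap\bC1=0 .
\end{equation}
For $Y=p\,\fl_0\in(t-1)^mW$ and $X\in(t-1)^4\fg$, it follows from \eqref{key} that
\begin{equation}\label{in-n}
[tY,X]'-[Y,tX]'=tp\,(d-1)X+\big(\alpha(tY,X)-\alpha(Y,tX)\big)1\ \in\ \fn .
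\end{equation}
The pairs $(tY,X)$ and $(Y,tX)$ give the same component in $\fg$. Subtracting, and using
$\fn\cap\bC1=0$, we get
\[
\alpha(t^2Y,X)-2\alpha(tY,tX)+\alpha(Y,t^2X)=0 .
\]
Take $Y=(t-1)^m\fl_i$ and $X=(t-1)^4x(-i-2)$ with $x\in\dg_{[0]}$. Since $\alpha$ has degree
zero, only the lowest degree terms of the two arguments contribute. So the second
difference of $i\mapsto\alpha(\fl_i,x(-i))=f_2(x)i^2+f_3(x)i^3$ is zero. Hence $f_2=f_3=0$,
that is, $\alpha(W,\fL)=0$.

Now \eqref{n} and \eqref{in-n} give $(t-1)^k\fL\subseteq\fn$ for $k=m+4$. Consequently $\fn$
contains
\[
\big[(t-1)^kx(a),(t-1)^ky(-a)\big]'=(t-1)^{2k}[x,y](0)+\alpha(x(a),y(-a))1,
\]
where again only the lowest terms contribute to $\alpha$. The first summand lies in
$\fn$, so the second is zero. Thus $\alpha=0$. Finally $\fa_k\subseteq\fn$, so the nonzero
map $T$ vanishes on $\fa_kM$.
\end{proof}

\begin{prop}\label{noncusp}
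If $M$ is not cuspidal, it is a highest or a lowest weight module.
\end{prop}

\begin{proof}
The map $\fl_i\mapsto-\fl_{-i}$, $x(a)\mapsto x(-a)$ is an isomorphism
$\fL\to\fL(\dg,d,\sigma^{-1})$ that reverses degrees. So we may assume that
$\dim M_{\lambda+b}$ is unbounded as $b\to-\infty$. It suffices to prove that the real
parts of the weights of $M$ are bounded above.

For $k\in\bN$, the space $S_k=\bigoplus_{k\le a<k+2}\fL_a$ has dimension $2\dim E$. If
$-k\le b<1-k$, it maps $M_{\lambda+b}$ into the fixed finite dimensional space
$M^\circ=\bigoplus_{0\le a<3}M_{\lambda+a}$. Choose such $k,b$ with
$\dim M_{\lambda+b}>2\dim E\cdot\dim M^\circ$. Then $S_k$ kills a nonzero homogeneous
$v\in M_{\lambda+b}$. The annihilator of $v$ in $\bigoplus_{a>0}\fL_a$ is a subalgebra. It
contains $\fl_k$ and $\fl_{k+1}$, hence $\fl_i$ for all large $i$. Using \eqref{key} with
$p=t^i$ and $X\in\fL_a$, $k\le a<k+1$, we find $N\in\bN$ such that $\fL_av=0$ for all
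$a\ge N$.

We claim that $\fl_N$ is locally nilpotent on $M$. The module $M$ is spanned by vectors
$uv$, where $u$ is a product of $s\geq0$ homogeneous elements of $\fL$. We have
$\fl_N^ruv=((\ad\fl_N)^ru)v$. By the PBW theorem, $(\ad\fl_N)^ru$ is a combination of
monomials of degree $\deg u+rN$, each having at most $s$ factors, arranged by increasing
degree. Once $\deg u+rN>sN$, the last factor of each monomial has degree at least $N$
and kills $v$. This proves the claim.

The operators $\se=\frac1N\fl_N$, $\sff=-\frac1N\fl_{-N}$ and $\sh=\frac2N\fl_0-cN$ satisfy the
standard $\mathfrak{sl}_2$ relations. The eigenvalues of $\sh$ lie in finitely many cosets
of $2\bZ$. Suppose that their real parts are unbounded above in a coset $\nu+2\bZ$, and
take $\re\nu>0$. By the claim, for infinitely many $j\ge0$ there is $v_j\ne0$ with
$\se v_j=0$ and $\sh v_j=(\nu+2j)v_j$. Then $\sff^jv_j\neq0$, because
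\[
\se^j\sff^jv_j=j!\,(\nu+j+1)(\nu+j+2)\cdots(\nu+2j)\,v_j .
\]
The vectors $\sff^jv_j$ all lie in the $\nu$-eigenspace of $\sh$. The Casimir operator
$(\sh+1)^2+4\sff\se$ acts on them by the pairwise distinct scalars $(\nu+2j+1)^2$. So this
eigenspace is infinite dimensional, which contradicts quasi-finiteness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $M$ is not cuspidal, apply Proposition \ref{noncusp}. If $M$ is cuspidal, then by
Proposition \ref{main} it is an $\fL$-module with $\fa_kM\ne M$ for some $k$, and
Proposition \ref{embed} applies.
\end{proof}

\section{Examples}

As a check, we recover two families from \cite[Section 5]{LYZ}. In both,
$\dg=\bC e$ is abelian, $de=\beta e$ with $\beta\ne1$, and $\sigma$ is multiplication by a
primitive $n$-th root of unity. In Proposition \ref{H}, the constant $c$ is always free.
The value $f_2(e)$ is free if $(\beta,n)=(0,1)$, and $f_3(e)$ is free if $(\beta,n)=(-1,1)$.
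Otherwise these values are zero.

\begin{exam}
Let $e$ be even. Then $B_0=0$, and $B_1(e,e)$ can be nonzero exactly when $\beta=0$ and
$n\le2$. So $\dim Z=3$ for $(\beta,n)=(0,1)$, the twisted Heisenberg-Virasoro algebra.
We have $\dim Z=2$ for $(0,2)$ and $(-1,1)$, the mirror Heisenberg-Virasoro algebra and
$W(2,2)$. In all other cases $\dim Z=1$. Finite dimensional simple $\ddg$-modules are
one dimensional by Lie's theorem. By Theorem \ref{thm2}, the weight spaces of a simple
cuspidal module have dimension at most $1$.
\end{exam}

\begin{exam}
Let $e$ be odd. Then $B_1(e,e)=0$, and $B_0(e,e)$ can be nonzero exactly when
$\beta=\frac12$ and $n\le2$, which gives the Fermion-Virasoro algebras. So $\dim Z=2$ in
these two cases and for $(\beta,n)=(0,1),(-1,1)$, and $\dim Z=1$ otherwise. If $V$ is a
simple $\ddg$-module, then $eV$ is a submodule and $e^2V=0$, so $eV=0$. By Theorem
\ref{thm2}, $\fg$ annihilates every simple cuspidal module.
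\end{exam}

\end{document}
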